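# A short proof of the Krupiński–Pillay theorem on $G/G^{000}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński and Pillay proved that the Hausdorff quotient of the Ellis group of a definable group maps continuously onto $G^*/G^{000}_A$, and that $G^{00}_A/G^{000}_A$ is the quotient of a compact Hausdorff group by a dense subgroup. We deduce both results from one observation: a certain relation between types and elements of the Ellis group is closed. The same relation gives a statement on Borel cardinality without assuming NIP. A final section treats the identification of the Hausdorff quotient with the generalized Bohr compactification.

## 1. Introduction

### Setting

Let $G$ be a group $\emptyset$-definable in an arbitrary structure $M$, and let $A\subseteq M$. Fix an $|M|^+$-saturated $N\succ M$ and a monster model $\mathfrak C\succ N$, and put $G^*=G(\mathfrak C)$. Let $G^{000}_A\le G^{00}_A$ be the smallest $A$-invariant and the smallest $A$-type-definable subgroups of $G^*$ of bounded index.

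The following standard facts are needed already to state the theorem (see [Gi], [Ne] and [Gl, Ch. I], respectively).

**(F1)** The group $G^{000}_A$ is normal, and elements with the same type over $M$ lie in the same coset. This gives a surjection
$$\pi:S_G(M)\to\Gamma:=G^*/G^{000}_A .$$
A subset of $\Gamma$ is closed in the *logic topology* if its preimage in $G^*$ is type-definable. A type-definable set invariant over a small set is type-definable over that set, so this is the quotient topology given by $\pi$.

**(F2)** Let $S\subseteq S_G(N)$ be the compact space of types finitely satisfiable in $M$. It contains $G$ as a dense subset, and restriction $S\to S_G(M)$ is onto. For $p,q\in S$ put $pq=\operatorname{tp}(xy/N)$, where $y\models q$, $x\models p$, and $\operatorname{tp}(x/Ny)$ is finitely satisfiable in $M$. This makes $S$ a semigroup. The product extends the action of $G$ by left translation, and each map $p\mapsto pq$ is continuous.

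**(F3)** Fix a minimal left ideal $I$ of $S$ (equivalently, a minimal $G$-subflow) and an idempotent $u\in I$. Then $pu=p$ for all $p\in I$, and $E:=uI$ is a group with identity $u$, the *Ellis group*.

By (F2), the map
$$f:E\to\Gamma,\qquad f(a)=\pi(a|_M),$$
is a homomorphism. The *$\tau$-topology* on $E$ is given by the closure operator
$$\operatorname{cl}_\tau(B)=\{a\in E:\ g_i\to u\text{ and }g_ib_i\to a\text{ in }S,\text{ for some nets }g_i\in G,\ b_i\in B\}.$$
Let $H$ be the intersection of the $\tau$-closures of the $\tau$-neighbourhoods of $u$, and put $K=E/H$. Section 2 proves that these definitions make sense and that $K$ is a compact Hausdorff group.

**Theorem** (Krupiński–Pillay [KP, Theorems 0.1 and 0.2]).

1. *The map $f:(E,\tau)\to\Gamma$ is a continuous epimorphism, and indeed a topological quotient map.*
2. *$H\le\ker f$.*
3. *The induced epimorphism $\bar f:K\to\Gamma$ is a topological quotient map. In particular,*
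$$E\to K\to G^*/G^{000}_A\to G^*/G^{00}_A$$
*is a sequence of continuous epimorphisms.*
4. *Let $Y=\ker\bar f$, with closure $\overline Y$ in $K$. Then $\bar f$ induces an isomorphism $\overline Y/Y\cong G^{00}_A/G^{000}_A$.*

Since $M$ may be enlarged, it follows that $G^{00}_A/G^{000}_A$ is the quotient of a compact Hausdorff group by a dense subgroup for every small set $A$.

### Earlier proofs

The proof in [KP] first adapts Glasner's theory of the circle operation and the $\tau$-topology [Gl, IX.1]. It then gives three separate arguments:

- Continuity is proved by a compactness argument.
- Part 2 uses the filtration $G^{000}_A=\bigcup_n F_n$ defined by indiscernible sequences.
- Part 4 takes six lemmas and two remarks, involving the circle operation and the set of all idempotents of $I$.

The method was extended to Galois groups in [KPR] and [KR], axiomatized in [Rz], and redeveloped for approximate groups in [KP2]. That $\bar f$ is a quotient map is also known; see the recent summary in the introduction of [HK]. Hrushovski [Hr] obtains a different compact cover of the Lascar group from his theory of definability patterns.

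### What is new

We derive all four parts, in full generality, from a single short lemma (Lemma 3). The proof uses no filtration of $G^{000}_A$, no calculus of the circle operation, and no idempotent other than $u$.

Sections 2 and 3 contain the whole proof, including everything needed about $\tau$. Beyond (F1)–(F3), they quote only Ellis's theorem [El] that *a compact Hausdorff group with separately continuous multiplication is a topological group*. As in [KP], it is used only to see that $K$ is a topological group.

Section 4 draws a further consequence of Lemma 3, on Borel cardinality. The analogous results in [KR] assume NIP.

### The name of the group $K$

The statement of [KP, Theorem 0.1] ends by calling $K$ the externally definable generalized Bohr compactification, quoting a separate result, [KP, Theorem 2.5]. The proof of that result has a gap. A comment in the arXiv source of [KP2] credits A. Zucker with finding it, and says that the authors do not know whether the identification holds in general.

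I do not settle that question, and Parts 1–4 do not depend on it. Section 5 proves the identification for discrete groups, and a modified version for all definable groups. It also derives the original version from one assertion of [KP] that I cannot verify.

## 2. The $\tau$-topology

The two lemmas of this section are classical (see [Gl, IX.1] and [Rz, Appendix A]). So is the idea of describing $\tau$ by closed invariant relations (see [EE] and [BZ]).

Call $C\subseteq S^2$ a *subflow* if it is closed and invariant under $g(p,q)=(gp,gq)$ for $g\in G$. We allow $C=\emptyset$. Since $G$ is dense in $S$ and $s\mapsto(sp,sq)$ is continuous, every subflow satisfies
$$(p,q)\in C\ \Longrightarrow\ (sp,sq)\in C\quad\text{for all }s\in S.\tag{1}$$
Write $C_u=\{a\in E:(u,a)\in C\}$.

**Lemma 1.** *The sets $C_u$, for subflows $C$, are the closed sets of a topology on $E$ whose closure operator is $\operatorname{cl}_\tau$. This topology is compact (not necessarily Hausdorff), and left and right translations are continuous.*

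*Proof.* Subflows are closed under finite unions and arbitrary intersections, so we have a topology.

Suppose $B\subseteq C_u$, and let nets $g_i,b_i$ witness $a\in\operatorname{cl}_\tau(B)$. Then $g_i(u,b_i)\to(uu,a)=(u,a)$, so $a\in C_u$. On the other hand, let $C$ be the closure of $\{(g,gb):g\in G,\ b\in B\}$. Then $C_u=\operatorname{cl}_\tau(B)$ by definition, and $B\subseteq C_u$ by (1). Thus $\operatorname{cl}_\tau(B)$ is the smallest closed set containing $B$.

If sets $C^j_u$ have the finite intersection property, then the compact sets $\{p\in I:(u,p)\in C^j\}$ have a common point $p$. By (1), $up$ lies in every $C^j_u$. This proves compactness.

Finally, for $a,b,c\in E$, (1) gives
$$(u,bac)\in C\iff(b^{-1},ac)\in C.$$
So the preimage of $C_u$ under $a\mapsto bac$ is $C'_u$, where $C'$ is the subflow $\{(p,q):(pb^{-1},qc)\in C\}$. ∎

From now on $E$ carries the $\tau$-topology.

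**Lemma 2.** *$H$ is a normal subgroup of $E$, and $K=E/H$ is a compact Hausdorff topological group.*

*Proof.* Write $a\approx b$ if $a$ and $b$ do not have disjoint neighbourhoods. Then $H=\{h:h\approx u\}$. The relation $\approx$ is symmetric and invariant under left and right translations. Hence $a\approx b$ if and only if $a^{-1}b\in H$, and $H$ is closed under inversion and conjugation.

Let $V$ be open. For $v\in V$ and $h\in H$ we have $vh\approx v$, so $VH\subseteq\operatorname{cl}_\tau V$. Continuity of right translations gives $(\operatorname{cl}_\tau V)H\subseteq\operatorname{cl}_\tau V$. Intersecting over $V\ni u$ gives $HH\subseteq H$.

If $aH\ne bH$, choose disjoint open sets $V\ni a$ and $W\ni b$. Then $VH\subseteq\operatorname{cl}_\tau V$ misses $W$, so the open sets $VH$ and $WH$ are disjoint. Thus $K$ is Hausdorff. It is compact and has continuous translations, so Ellis's theorem applies. ∎

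## 3. Proof of the theorem

The retraction $q\mapsto uqu$ from $S$ onto $E$ preserves images in $\Gamma$, but there is no reason for it to be continuous. The idea is to drop the finite satisfiability conditions from the product $uqu$. The retraction then becomes multivalued, but its graph becomes closed.

Define
$$Z=\{(p,a)\in S_G(M)\times E:\ yxz\models a\ \text{ for some }x\models p\text{ and }y,z\models u\}.$$
We write $Z[X]$ and $Z^{-1}[B]$ for images and preimages under this relation. The proof of (c) below develops the compactness argument used for continuity in [KP].

**Lemma 3.**

(a) *If $(p,a)\in Z$, then $\pi(p)=f(a)$.*

(b) *$Z$ projects onto both $S_G(M)$ and $E$.*

(c) *$Z$ is closed in $S_G(M)\times(E,\tau)$.*

*Proof.* (a) Since $f(u)=1$, all realizations of $u$ lie in $G^{000}_A$.

(b) By (F2), $(q|_M,uqu)\in Z$ for every $q\in S$. Every element of $S_G(M)$ has the form $q|_M$, and $uau=a$ for $a\in E$.

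(c) For closed $X\subseteq S_G(M)$, put
$$C=S^2\cap\bigl\{\bigl(\operatorname{tp}(y/N),\operatorname{tp}(yxz/N)\bigr):\ y\in G^*,\ \operatorname{tp}(x/M)\in X,\ z\models u\bigr\}.$$
The set in braces is a continuous image of a closed subset of the compact space $S_{G^3}(N)$, so $C$ is closed. Replacing $y$ by $gy$ shows that $C$ is $G$-invariant. Hence $Z[X]=C_u$ is $\tau$-closed.

Each fibre $Z^{-1}[a]$ is also a continuous image of a closed subset of $S_{G^3}(N)$, so it is closed. Given $(p,a)\notin Z$, choose a clopen $X\ni p$ disjoint from $Z^{-1}[a]$. Then $X\times(E\setminus Z[X])$ is a neighbourhood of $(p,a)$ disjoint from $Z$. ∎

**Proof of the Theorem.** *Part 1.* By (a) and (b), $f$ is onto, and for every $D\subseteq\Gamma$,
$$f^{-1}(D)=Z[\pi^{-1}(D)],\qquad \pi^{-1}(D)=Z^{-1}[f^{-1}(D)].$$
Projection along a compact factor is a closed map, with no Hausdorff assumption. So by (c), both $Z$ and $Z^{-1}$ take closed sets to closed sets. Thus $f^{-1}(D)$ is closed if and only if $\pi^{-1}(D)$ is closed, that is, if and only if $D$ is closed.

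*Part 2.* Suppose $f(a)\ne f(u)$. By (a), the closed sets $Z^{-1}[a]$ and $Z^{-1}[u]$ are disjoint. Choose a clopen $X\subseteq S_G(M)$ containing the first and missing the second. The closed sets $Z[X]$ and $Z[X^c]$ cover $E$ by (b), and they omit $u$ and $a$ respectively. Their complements are disjoint neighbourhoods of $u$ and $a$. Hence $a\notin H$.

*Part 3.* This follows from Parts 1 and 2. The last map in the sequence is continuous by the definition of the logic topologies.

*Part 4.* The group $\overline Y$ is the smallest closed subgroup of $K$ containing $\ker\bar f$. Since $\bar f$ is a quotient map, $\bar f(\overline Y)$ is the smallest closed subgroup of $\Gamma$. Its preimage $P$ in $G^*$ is therefore the smallest type-definable subgroup containing $G^{000}_A$. In particular $P\le G^{00}_A$.

This description shows that $P$ is $A$-invariant, hence $A$-type-definable. It has bounded index, so $P=G^{00}_A$. Thus $\bar f$ maps $\overline Y$ onto $G^{00}_A/G^{000}_A$ with kernel $Y$. ∎

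## 4. Borel cardinality without NIP

Suppose that the language and $M$ are countable. The *Borel cardinality* of $\Gamma$ is the Borel bireducibility class of the relation $\pi(p)=\pi(q)$ on $S_G(M)$.

Krupiński and Rzepecki [KR] present Galois groups, and bounded quotients of definable groups, as quotients of compact Polish groups. They show that the presentation preserves Borel cardinality under NIP. For $\Gamma$, Lemma 3 gives such a presentation with no tameness assumption.

**Corollary.** *If the language and $M$ are countable, there are a compact Polish group $K_0$ and a quotient epimorphism $f_0:K_0\to\Gamma$ such that the coset relation of $\ker f_0$ is Borel bireducible with the relation $\pi(p)=\pi(q)$.*

*Proof.* The image $Z'$ of $Z$ in $S_G(M)\times K$ is compact, hence closed. Enumerate the clopen sets $X_n\subseteq S_G(M)$ disjoint from $(Z')^{-1}[1]$. Each $V_n=K\setminus Z'[X_n]$ is an open neighbourhood of $1$.

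Let $k\in\bigcap_nV_n$, and choose $p$ with $(p,k)\in Z'$. Then $p$ lies in no $X_n$, so $(p,1)\in Z'$, and $\bar f(k)=\pi(p)=1$. Thus $\bigcap_nV_n\subseteq\ker\bar f$.

By the Peter–Weyl theorem, each $V_n$ contains the kernel of a continuous finite-dimensional unitary representation of $K$. Let $K_0$ be the quotient of $K$ by the intersection of these kernels. It is compact and metrizable, and $\bar f$ induces a quotient epimorphism $f_0:K_0\to\Gamma$.

The image of $Z'$ in $S_G(M)\times K_0$ is compact and projects onto both factors. A continuous surjection between compact metrizable spaces has a Borel section [Ke, 24.20]. We therefore obtain Borel maps $S_G(M)\to K_0$ and $K_0\to S_G(M)$ commuting with the maps to $\Gamma$. These are the two reductions. ∎

## 5. The generalized Bohr compactification

A *compactification flow* is a minimal $G$-flow $Q$ with a free continuous right action of a compact Hausdorff group $L$, commuting with $G$, such that $Q/L$ is proximal. We call $L$ its *group*.

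The minimal externally definable flows are the factors of $I$. The externally definable generalized Bohr compactification of [KP] is the group of the universal compactification flow among these factors.

Let $\rho:J\to I$ be either the identity of $I$ or the *Gleason cover* $\tilde I\to I$, where $\tilde I$ is the Stone space of the regular open algebra of $I$. Passing to this cover is a standard device in dynamics [AG]. We use three of its properties [Gle]:

- $\tilde I$ is extremally disconnected, that is, closures of open sets are open.
- Homeomorphisms of $I$ lift uniquely to $\tilde I$.
- Every nonempty open subset of $\tilde I$ contains a fibre of $\rho$.

So in both cases $J$ is a minimal $G$-flow, and right multiplication by $E$ on $I$ lifts to an action on $J$ by automorphisms. Put
$$\Delta_a=\{(x,xa):x\in J\},\qquad R=\overline{\bigcup_{a\in E}\Delta_a}\subseteq J^2.$$
The relation $R$ is reflexive, symmetric and $G$-invariant.

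**Proposition.** *If $R$ is transitive, then there is a universal compactification flow among the factors of $J$, and its group is $K$. If $J$ is extremally disconnected, then $R$ is transitive.*

The flow we construct is modelled on those of [Gl, IX.4] and [KP, §2].

*Proof.* For the second assertion, let $(x,y)\notin R$. Choose open sets $O\ni x$ and $O'\ni y$ with $OE\cap O'=\emptyset$. Then $U=\overline{OE}$ is clopen and $E$-invariant, and contains $x$ but not $y$. Since $R\subseteq U^2\cup(J\setminus U)^2$, no $R$-chain joins $x$ to $y$.

Now assume that $R$ is transitive. Define
$$d(x,y)=(u\rho(x))^{-1}(u\rho(y))\in E,\qquad c(x,y)=d(x,y)H\in K.$$
Then $c(x,y)c(y,z)=c(x,z)$ and $c(x,xa)=aH$.

*Step 1: for every subflow $W\subseteq J^2$, with image $\rho W\subseteq I^2$,*
$$d(W)=(\rho W)_u=\{a\in E:\Delta_a\subseteq W\}.\tag{2}$$
If $(x,y)\in W$, apply (1) with $s=(u\rho(x))^{-1}$ to get $d(x,y)\in(\rho W)_u$.

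If $a\in(\rho W)_u$, then $(p,pa)\in\rho W$ for all $p\in I$, by (1). Every nonempty open $O\subseteq J$ contains a fibre of $\rho$, so $W$ meets $O\times Oa$. As $W$ is closed, $\Delta_a\subseteq W$.

Finally, $\Delta_a\subseteq W$ implies $a\in d(W)$.

*Step 2: $c$ is continuous and $G$-invariant on $R$.* For closed $D\subseteq K$, write its preimage in $E$ as $C_u$, and let $W_D$ be the preimage of the subflow $C$ in $J^2$. By (2), $c(W_D)\subseteq D$, and $\Delta_a\subseteq W_D$ whenever $aH\in D$.

Let $(x,y)\in R$, let $D$ be a closed neighbourhood of $c(x,y)$, and put $D'=K\setminus\operatorname{int}D$. Then $R\subseteq W_D\cup W_{D'}$. Hence $R\setminus W_{D'}$ is a neighbourhood of $(x,y)$ in $R$ that $c$ maps into $D$. This proves continuity. Invariance holds on each $\Delta_a$, hence on $R$.

*Step 3: the flow.* Put $x\sim y$ if $(x,y)\in R$ and $c(x,y)=1$. This is a closed $G$-invariant equivalence relation. Let $Q=J/{\sim}$. We have
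$$xa\sim y\iff (x,y)\in R\ \text{ and }\ c(x,y)=aH.$$
So $[x]\cdot aH=[xa]$ is a well-defined free action of $K$ on $Q$, commuting with $G$, and $Q/K=J/R$. The graph of this action is the compact set $\{([x],c(x,y),[y]):(x,y)\in R\}$, so the action is continuous.

By (2), the orbit closure of any pair in $J^2$ contains some $\Delta_a\subseteq R$. Hence $J/R$ is proximal.

*Step 4: universality.* Let $\varphi:J\to Q'$ be a factor map onto a compactification flow with group $L$. For $a\in E$, the image of $\Delta_a$ in $(Q'/L)^2$ meets the diagonal, by proximality. So there is $\lambda(a)\in L$ with $\varphi(xa)=\varphi(x)\lambda(a)$ for some $x$, and hence for all $x$ by minimality. Freeness makes $\lambda:E\to L$ a well-defined homomorphism.

For nonempty closed $D\subseteq L$, apply (2) to the nonempty subflow $\{(x,y):\varphi(y)\in\varphi(x)D\}$. It shows that $\lambda^{-1}(D)$ is closed and nonempty. So $\lambda$ is continuous and onto. Since $L$ is Hausdorff, $\lambda$ kills $H$ and induces a continuous epimorphism $\bar\lambda:K\to L$.

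The identity $\varphi(y)=\varphi(x)\bar\lambda(c(x,y))$ holds on each $\Delta_a$, hence on $R$. So $\varphi$ factors through $Q$. Taking $L$ trivial also shows that $J/R$ is the universal proximal factor of $J$. ∎

The Proposition has three consequences.

1. **Discrete groups.** If every subset of $G$ is externally definable, then $I=Su$ is a retract of $S=\beta G$, and so is extremally disconnected. Taking $J=I$ shows that $K$ is the generalized Bohr compactification. This recovers Glasner's theorem [Gl, IX.4.2].

2. **All definable groups.** Taking $J=\tilde I$ shows that $K$ is always the group of the universal compactification flow among the factors of $\tilde I$. This class contains every minimal externally definable flow.

3. **The statement in [KP].** For $J=I$, the relation $R$ is the trace on $I^2$ of the closure of $\{(g,ga):g\in G,\ a\in E\}$. One inclusion follows from (1), and the other from right multiplication by $u$. So $\sim$ is the relation that [KP, Lemma 2.4] asserts to be an equivalence relation, by reference to Glasner's argument for $\beta G$. I cannot verify its transitivity in general.

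   If $\sim$ is transitive, then so is $R$, because $R$ is $E$-invariant in each coordinate and $(x,y)\in R$ implies $x\,d(x,y)\sim y$. Whenever that assertion of [KP] holds, the Proposition therefore gives [KP, Theorem 2.5] as stated.

## References

[AG] J. Auslander and S. Glasner, *Distal and highly proximal extensions of minimal flows*, Indiana Univ. Math. J. 26 (1977).

[BZ] G. Basso and A. Zucker, *Topological groups with tractable minimal dynamics*, arXiv:2412.05659.

[EE] D. B. Ellis and R. Ellis, *Automorphisms and Equivalence Relations in Topological Dynamics*, Cambridge University Press, 2014.

[El] R. Ellis, *Locally compact transformation groups*, Duke Math. J. 24 (1957).

[Gi] J. Gismatullin, *Model theoretic connected components of groups*, Israel J. Math. 184 (2011).

[Gl] S. Glasner, *Proximal Flows*, Lecture Notes in Math. 517, Springer, 1976.

[Gle] A. M. Gleason, *Projective topological spaces*, Illinois J. Math. 2 (1958).

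[HK] D. M. Hoffmann and K. Krupiński, *On tame amenable flows and generalized Newelski's conjecture*, arXiv:2610.33830.

[Hr] E. Hrushovski, *Definability patterns and their symmetries*, arXiv:1911.01129.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KP] K. Krupiński and A. Pillay, *Generalized Bohr compactification and model-theoretic connected components*, Math. Proc. Cambridge Philos. Soc. 163 (2017); arXiv:1406.7730. We number its introduction as Section 0.

[KP2] K. Krupiński and A. Pillay, *Generalized locally compact models for approximate groups*, arXiv:2310.20683.

[KPR] K. Krupiński, A. Pillay and T. Rzepecki, *Topological dynamics and the complexity of strong types*, arXiv:1510.00340.

[KR] K. Krupiński and T. Rzepecki, *Galois groups as quotients of Polish groups*, arXiv:1804.09247.

[Ne] L. Newelski, *Topological dynamics of definable group actions*, J. Symbolic Logic 74 (2009).

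[Rz] T. Rzepecki, *Bounded Invariant Equivalence Relations*, PhD thesis, Wrocław, 2018; arXiv:1810.05113.
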